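\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MCG}{MCG}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\arcg}{\mathcal{A}}
\newcommand{\blocks}{\mathcal{B}}
\newcommand{\comp}{\mathcal{C}}
\newcommand{\hull}{\widehat{Z}}

\title{Automorphisms of arc graphs with arbitrary ends\\ on an infinite-type surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study graphs of arcs on an infinite-type surface whose endpoints lie in an arbitrary set of ends. We show that every isomorphism between connected components of such graphs is induced by a unique mapping class. The automorphism group is the expected subgroup of the extended mapping class group if and only if no end, other than a puncture, is shared by all the arcs. This removes the hypotheses on the set of ends from a theorem of Schaffer-Cohen, and it determines the automorphism groups of the ray graph, the grand arc graph, and the omnipresent arc graph of a stable surface.
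\end{abstract}

\section{Introduction and Main Result}\label{intro}

A basic test for a graph of curves or arcs is whether all of its symmetries come from the surface. In finite type, outside a few small cases, the curve graph passes this test by work of Ivanov \cite{ivanov}, Korkmaz \cite{kork}, and Luo \cite{luo}. The arc graph passes it by work of Irmak and McCarthy \cite{irmak} and Disarlo \cite{disarlo}. Hern\'andez Hern\'andez, Morales, and Valdez \cite{HMV} and Bavard, Dowdall, and Rafi \cite{BDR} proved the same for the curve graph in infinite type. Not every natural graph passes: flip graphs of infinite-type surfaces have extra automorphisms \cite{flip}.

Since the curve graph of an infinite-type surface is bounded, much of the geometric theory uses arcs instead. Schaffer-Cohen \cite{SC} computed the automorphisms of the relative arc graph $\arcg(\Sigma,P)$ of Aramayona, Fossas, and Parlier \cite{AFP}, where $P$ is a \emph{finite} set of \emph{punctures}: they are the extended mapping classes stabilizing $P$. The loop graph is the case $|P|=1$. To our knowledge this is still the strongest result of its kind. It does not apply to the ray graph of Calegari and Bavard \cite{calegari,bavard}, the omnipresent arc graph of Fanoni, Ghaswala, and McLeay \cite{FGM}, or the grand arc graph of Bar-Natan and Verberne \cite{BV}, whose arcs may run to ends that are not punctures. We treat all of these graphs at once.

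Surfaces are connected, orientable, and without boundary, and $\Sigma$ and $\Sigma'$ always have infinite type. A \emph{puncture} is an isolated planar end. An \emph{arc} is an isotopy class of essential, unoriented, properly embedded lines.

Let $P$ be any set of ends of $\Sigma$, and let $\blocks$ be any collection of disjoint nonempty subsets of $P$, called \emph{blocks}. The blocks need not cover $P$. A pair $\{x,y\}$ of ends in $P$, possibly with $x=y$, is \emph{allowed} unless $x$ and $y$ lie in a common block. We always assume that some pair is allowed. The graph $\arcg=\arcg(\Sigma,P,\blocks)$ has a vertex for each arc joining an allowed pair, and an edge between arcs with disjoint representatives. When there are no blocks we write $\arcg(\Sigma,P)$. Let $\MCG^*(\Sigma,P,\blocks)$ be the group of mapping classes, possibly orientation-reversing, that stabilize $P$ and permute the blocks.

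\begin{theorem}\label{main}
The map $\MCG^*(\Sigma,P,\blocks)\to\Aut(\arcg(\Sigma,P,\blocks))$ is injective, and the following are equivalent:
\begin{enumerate}
\item[(a)] this map is an isomorphism;
\item[(b)] $\arcg(\Sigma,P,\blocks)$ is connected;
\item[(c)] no end other than a puncture belongs to every allowed pair.
\end{enumerate}
\end{theorem}

The proofs in \cite{irmak} and \cite{SC} build a homeomorphism one triangle at a time. That method is unavailable here: two arcs may cross infinitely often, and if $P$ is a union of two blocks then no three arcs of $\arcg$ bound a triangle. We use the following program instead.
\begin{enumerate}
\item Show that the arcs carried by a finite clique, its \emph{span}, are generated from the clique by three elementary moves. This is a variant of Hatcher's surgery \cite{hatcher}.
\item Use Dehn twists to show that an isomorphism takes a span into the finite-type piece determined by the image clique.
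\item Show that the stabilizer of a large clique has finite orbits on its span.
\item Deduce that an isomorphism induces quasi-isometries between finite-type mapping class groups, and apply quasi-isometric rigidity. Rafi and Schleimer \cite{RS} made a reduction of this kind for the curve graph.
\end{enumerate}

This program also handles disconnected graphs and pairs of different surfaces.

\begin{theorem}\label{main_comp}
Every isomorphism from a connected component of $\arcg(\Sigma,P,\blocks)$ to a connected component of $\arcg(\Sigma',P',\blocks')$ is induced by a homeomorphism $\Sigma\to\Sigma'$. This homeomorphism is unique up to isotopy, and it takes $P$ to $P'$ and $\blocks$ to $\blocks'$.
\end{theorem}

So when (c) fails, an automorphism is a choice of one mapping class for each component, subject only to the condition that the components be permuted. The graphs mentioned above are special cases.

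\begin{cor}\label{examples}
\leavevmode
\begin{enumerate}
\item[(i)] For a nonempty set $P$ of ends, $\Aut(\arcg(\Sigma,P))=\MCG^*(\Sigma,P)$ if and only if $P$ is not a single non-puncture end.
\item[(ii)] The automorphism group of the ray graph is the extended mapping class group of the plane minus a Cantor set.
\item[(iii)] Suppose the grand splitting of $\Sigma$ is finite and has at least two sets. The automorphism group of the grand arc graph is $\MCG^*(\Sigma)$, except when there are exactly two sets and one of them is a single non-puncture end.
\item[(iv)] If $\Sigma$ is stable and has at least three finite-orbit ends, the automorphism group of the omnipresent arc graph is $\MCG^*(\Sigma)$.
\end{enumerate}
\end{cor}

We do not settle the case where the allowed pairs form a completely arbitrary symmetric relation, since our proof relies on the exchange property \eqref{exchange} below. Nor do we classify quasi-isometries of these graphs.

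\section{Cliques and their spans}\label{spans}

Give $\Sigma$ a complete hyperbolic metric without funnels or half-planes. A \emph{curve} is an essential, non-peripheral simple closed curve. We identify curves and arcs with their geodesic representatives, which realize the intersection number $i(\cdot,\cdot)$. Two of them \emph{cross} if $i>0$ and are \emph{disjoint} otherwise, so an arc is disjoint from itself. The vertices of $\arcg$ are the \emph{allowed} arcs, and a \emph{clique} is a nonempty finite set of pairwise disjoint allowed arcs. The definition of blocks gives the \emph{exchange property}:
\begin{equation}\label{exchange}
\text{if $\{x,y\}$ is allowed and $z\in P$, then $\{z,x\}$ or $\{z,y\}$ is allowed.}
\end{equation}
We write $T_c$ for the Dehn twist about a curve $c$.

\begin{fact}[Section 2.4 of \cite{MM}]\label{twisting}
For arcs or curves $\alpha,\beta$ crossing a curve $c$, let $d_c(\alpha,\beta)$ be the diameter of their projections to the annulus about $c$. It is finite and satisfies the triangle inequality. There is a universal constant $C$ such that $d_c(\alpha,\beta)\le i(\alpha,\beta)+C$, and $d_c(\alpha,h\alpha)\ge |n|-C$ for any multitwist $h$ in which $T_c$ has exponent $n$.
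\end{fact}

These estimates take place in the annular cover, so they hold in infinite type and for locally finite multitwists. In particular, if $\alpha$ and $\beta$ cross $c$, then $i(T_c^n\alpha,\beta)\to\infty$. Moreover, for large $|n|$, any arc disjoint from both $T_c^n\alpha$ and $\beta$ is disjoint from $c$.

Two proper geodesic rays have the same \emph{germ} if they have asymptotic lifts to $\mathbb H^2$. Each germ lies over an end, and exactly one germ lies over each puncture. We apply the words ``allowed'' and ``block'' to germs through their ends. Two arcs cross only finitely often if, at each end they share, their rays all have the same germ.

For a clique $B$, let $N(B)$ consist of a thin band along each arc and one \emph{vertex region} for each germ of $B$. The vertex region of a puncture is a cusp neighborhood. That of any other germ is a \emph{spike}, a properly embedded half-strip containing the rays with that germ. Let $S(B)$ be $N(B)$ together with its complementary discs and once-punctured discs. Let $Y(B)$ be the finite-type surface obtained from $S(B)$ by cutting off the spikes. The \emph{components} of $B$ are given by those of $N(B)$.

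The \emph{span} $Z(B)$ is the set of allowed arcs that can be isotoped into $S(B)$. It contains every allowed arc homotopic to an edge path in $B$. The \emph{hull} $\hull(F)$ of a set $F$ of arcs is the set of allowed arcs that cross no curve disjoint from $F$. A \emph{face} of $F$ is a component of $\Sigma\setminus F$, and the \emph{core} of a face is its convex core.

\begin{lemma}\label{finite}
Let $F$ be a nonempty finite set of arcs with finite pairwise intersection numbers.
\begin{enumerate}
\item[(a)] Only finitely many arcs of $\hull(F)$ are disjoint from $F$.
\item[(b)] Only finitely many allowed arcs are disjoint both from $F$ and from every allowed arc disjoint from $F$.
\item[(c)] If $F$ is a clique, then $Z(F)\subseteq\hull(F)$, and every arc of $\hull(F)\setminus Z(F)$ lies in a core that is a pair of pants. Such an arc is disjoint from $Z(F)$.
\end{enumerate}
\end{lemma}

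\begin{proof}
There are finitely many faces, each locally convex with finitely many sides. A core is empty, a single curve, or a subsurface whose boundary consists of curves and lines. Since $\Sigma$ has no funnels or half-planes, the rest of a face is a finite union of polygons and \emph{crowns}. Here a crown is an annulus bounded on one side by a polygonal path and on the other by a curve or puncture, its \emph{hole}.

The interior of a core is exhausted by cores of finite-type subsurfaces. So an arc that enters a core crosses a curve in it, unless the core is a pair of pants and the arc runs between its cusps. An arc of $\hull(F)$ therefore lies in such a pair of pants or in the complement of the cores. A polygon, a crown, or a pair of pants contains only finitely many arcs, which gives (a). For a clique, the complement of the cores is $S(F)$ up to isotopy, which gives (c).

If an allowed arc $t$ disjoint from $F$ crosses a curve $e$ disjoint from $F$, then $T_e^nt$ is disjoint from $F$ and crosses $t$ for large $n$. So (b) follows from (a).
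\end{proof}

Call a clique $A$ \emph{ample} if it is connected and $Y(A)$ has complexity $3g-3+n\ge4$, where $n$ counts punctures and boundary components. Let $H(A)$ be the pure mapping class group of $Y(A)$ relative to its boundary. It is generated by Dehn twists and acts on the arcs of $\Sigma$. An \emph{interior curve} is a curve of $Y(A)$ that is not parallel to its boundary, and $Z^\circ(A)$ is the set of arcs in $Z(A)$ that cross some interior curve. For ample $A$, Lemma \ref{finite} and standard finite-type topology give the following.
\begin{enumerate}
\item[(H1)] The set $\hull(A)\setminus Z^\circ(A)$ is finite, and $H(A)$ fixes it pointwise. Its arcs are parallel to the boundary of $Y(A)$ or lie outside $S(A)$.
\item[(H2)] $H(A)$ has finitely many orbits of ordered cliques in $\hull(A)$.
\item[(H3)] Every interior curve crosses an arc of $A$. Any two arcs of $Z^\circ(A)$ are crossed by a third, namely the image of one of them under a high power of a pseudo-Anosov element of $H(A)$.
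\end{enumerate}

\begin{lemma}\label{extend}
Let $B$ be a clique, $t$ an allowed arc that crosses $B$ finitely often, and $K\subseteq\Sigma$ a compact set. Then $B$ is contained in an ample clique $A$, using only germs of $B$ and $t$, such that $t\in Z(A)$ and $K\subseteq Y(A)$ up to isotopy.
\end{lemma}

\begin{proof}
Let $V$ be the set of germs of $B$ and $t$. Choose a connected finite-type subsurface $Y\supseteq K$ of complexity at least $4$, with essential boundary, that contains the punctures in $V$. Attach one spike for each other germ in $V$, obtaining a surface $S$. By taking $Y$ large we can arrange that $S$ contains $B$ and $t$. Let $A\supseteq B$ be maximal among cliques in $S$ with germs in $V$.

Consider an embedded path in $S\setminus A$ that runs from a side of an arc of $A$ either to such a side or to a germ in $V$. Slide its finite endpoints along those sides out to infinity. By \eqref{exchange} we can choose the directions so that the resulting pair is allowed. If both endpoints are on the same side, we slide them apart. The result is an embedded line disjoint from $A$, so by maximality it is inessential or belongs to $A$. Either way, the path is homotopic into $N(A)$.

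Every path in $S\setminus A$ between sides is homotopic to a concatenation of embedded ones. Hence $N(A)$ is connected, contains every germ in $V$, and carries $\pi_1(S)$. That is, $S(A)=S$.
\end{proof}

\section{Generating a span}\label{generating}

Let $Q$ be an ideal triangle or quadrilateral in $\Sigma$ with embedded interior. We name its vertices using a lift to $\mathbb H^2$. Each of the following \emph{moves} produces an allowed \emph{output} arc $t$ from allowed \emph{input} arcs.
\begin{enumerate}
\item[(M1)] The output is a side of $Q$, and the inputs are the other sides.
\item[(M2)] The output is a side of a quadrilateral $Q$, and the inputs are its diagonals.
\item[(M3)] $Q$ has vertices $x_1,y_1,y_2,x_2$ in cyclic order, with $x_1,x_2$ in one block and $y_1,y_2$ in another. The output is the diagonal $t=x_1y_2$. The inputs are the side $u=x_1y_1$, the diagonal $a=y_1x_2$, and the side $v=x_2y_2$.
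\end{enumerate}
In (M3) the remaining sides $\ell_x=x_1x_2$ and $\ell_y=y_1y_2$ are not allowed.

\begin{lemma}\label{generate}
Let $B$ be a clique. Suppose that a set $X$ contains $B$, contains every allowed arc lying in a face of $B$ that is a once-punctured disc, and is closed under moves in $S(B)$. Then $Z(B)\subseteq X$.
\end{lemma}

\begin{proof}
We first modify $B$ without changing $S(B)$. In each once-punctured disc face whose puncture is in $P$, add an allowed arc from the puncture to a corner; \eqref{exchange} provides one. Then, as long as some face is a disc, delete an arc that has a disc face on exactly one side. Now $N(B)$ is $\pi_1$-injective, and its lifts are trees of vertex regions and bands. Every $t\in Z(B)$ can be drawn in $N(B)$ without backtracking. We induct on its \emph{length} $k$, the number of bands it traverses. If $k=1$, then $t\in B$.

Let $k\ge2$, and let $x=z_0,z_1,\dots,z_k=y$ be the germs of the vertex regions that $t$ passes through. Call a passage \emph{intermediate} if it is not the first or last. For $0<j<k$, draw a ray in the vertex region of $z_j$ from the germ toward an intermediate passage. Let it avoid the first and last passages, and stop it at the first intermediate passage it meets. This ray touches $t$ only at its endpoint.

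Suppose that $\{x,z_j\}$ and $\{z_j,y\}$ are both allowed for some $j$. A regular neighborhood of $t$ and the corresponding ray straightens to an ideal triangle. One side is $t$, and the other two are allowed and shorter than $t$. So (M1) applies.

Otherwise, since consecutive germs are allowed, $z_1$ is in the block of $y$ and $z_{k-1}$ is in the block of $x$. These blocks differ, so the two corresponding rays lie in different vertex regions. Together with $t$ they form an embedded tree. A lift of this tree has four distinct endpoints: $x_1$ and $y_2$ on $t$, and points $y_1$ over $z_1$ and $x_2$ over $z_{k-1}$. Its regular neighborhood straightens to an ideal quadrilateral in which $x_1y_1$, $y_1x_2$, and $x_2y_2$ are allowed arcs shorter than $t$. The three possible cyclic orders
\[
(x_1,y_1,x_2,y_2),\qquad (x_1,x_2,y_1,y_2),\qquad (x_1,y_1,y_2,x_2)
\]
exhibit $t$ as the output of (M1), (M2), and (M3) respectively.
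\end{proof}

\begin{cor}\label{same_component}
Allowed arcs with finite intersection number lie in the same component of $\arcg$. In particular, Dehn twists preserve every component.
\end{cor}

\begin{proof}
The output of a move is disjoint from some input, so by Lemma \ref{generate} a span lies in one component. By Lemma \ref{extend} the two arcs lie in a common span.
\end{proof}

\section{Recognizing a span}\label{recognizing}

For Sections \ref{recognizing} and \ref{constructing}, let $\comp$ and $\comp'$ be components of $\arcg(\Sigma,P,\blocks)$ and $\arcg(\Sigma',P',\blocks')$. The first proposition applies to every isomorphism, so we can also use it for inverses and automorphisms.

\begin{prop}\label{span_to_hull}
If $f\colon\comp\to\comp'$ is an isomorphism and $B\subseteq\comp$ is a clique, then $f(Z(B))\subseteq\hull(f(B))$.
\end{prop}

\begin{proof}
Fix a curve $c$ disjoint from $f(B)$. Let $g=f^{-1}T_cf\in\Aut(\comp)$, and let $X$ be its fixed set. Thus $t\in X$ exactly when $f(t)$ is disjoint from $c$, and we must show that $Z(B)\subseteq X$. Arcs outside $X$ have infinite orbits under $g$, and Fact \ref{twisting} gives:
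\begin{itemize}
\item[$(*)$] If $s,t\in\comp\setminus X$ and $n$ is large, then $g^ns$ crosses $t$, and every arc of $\comp$ disjoint from both $g^ns$ and $t$ lies in $X$.
\end{itemize}
We check the hypotheses of Lemma \ref{generate}. Certainly $B\subseteq X$. An arc $t$ in a once-punctured disc face crosses only finitely many arcs disjoint from $B$, so $(*)$ with $s=t$ shows that $t\in X$.

Let $t$ be the output of a move with inputs in $X$, and suppose that $t\notin X$. In (M2), the arc $g^nt$ is disjoint from both diagonals. It is then disjoint from $t$, which is homotopic into their union. This contradicts $(*)$.

In (M1) and (M3) the inputs form a clique $I$. Applying Lemma \ref{extend} and (H3) to $f(I)$ gives an arc disjoint from $f(I)$ that crosses $c$. Let $s$ be its preimage and put $s_n=g^ns$. These arcs are distinct and disjoint from $I$. For large $n$ they cross $t$, and by Lemma \ref{finite}(a) they are not in $\hull(I)$. By $(*)$, for large $n$, an arc disjoint from $s_n$ and $t$ is fixed by $g$ and hence disjoint from every $s_m$. So the set
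\[
L=\{r\in\comp : r\text{ is disjoint from $s_n$ and $t$}\}
\]
does not depend on $n$ once $n$ is large.

Since $s_n$ is disjoint from $I$, each of its crossings with $t$ lies on a terminal ray that enters $Q$, crosses $t$ once, and ends at a vertex of $Q$. So there are one or two crossings. We choose a boundary line $s_n^*$ of a regular neighborhood of $s_n\cup t$ as follows.
\begin{itemize}
\item If there is one crossing, follow $s_n$ from its other end to the crossing, then follow $t$ to one of its ends. By \eqref{exchange} one of the two choices is allowed.
\item If there are two crossings, let $\sigma$ be the segment of $s_n$ between them. If $\sigma$ meets $t$ twice from the same side, replace the part of $t$ between the crossings by $\sigma$. The result has the same germs as $t$.
\item Otherwise we are in (M3), and the two terminal rays end at $y_1$ and $x_2$. Follow $t$ from $x_1$ to the first crossing, then $\sigma$ to the second, then $t$ back to the first, and finally the terminal ray to $y_1$. Since $\Sigma$ is orientable, this is a boundary line. It has the same germs as $u$.
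\end{itemize}
The vertices of $Q$ are joined by edge paths in $I$, so in each case $s_n$ is homotopic to a path in $I\cup s_n^*$. As $s_n\notin\hull(I)$, the line $s_n^*$ is essential. It is therefore an allowed arc, it belongs to $L$, and it is disjoint from every arc of $L$. By Lemma \ref{finite}(b), the arcs $s_n^*$ take only finitely many values.

On the other hand, $s_n$ lies in $\hull(I\cup\{s_n^*\})$ and is disjoint from $I\cup\{s_n^*\}$. By Lemma \ref{finite}(a), each value of $s_n^*$ comes from only finitely many $n$. This is a contradiction.
\end{proof}

Next we show that fixing a clique leaves only finitely many choices for each arc in its span. The delicate case is (M3), whose output can belong to an infinite family of twisted arcs. A \emph{bigon with $k$ holes} is a region with embedded interior that is a disc with two ideal corners and $k$ holes, each hole being a curve or puncture of $\Sigma$.

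\begin{lemma}\label{bigon}
Let $D$ be a bigon with three holes whose corners $x,y$ lie in different blocks. Let $u,a,v,w\in\comp$ be arcs from $x$ to $y$, in this order, such that $u,w$ are the sides of $D$ and consecutive arcs enclose one hole. Then every arc from $x$ to $y$ in $D$ has finite orbit under the pointwise stabilizer of $\{u,a,v,w\}$ in $\Aut(\comp)$.
\end{lemma}

\begin{proof}
View $D$ abstractly as a disc with three marked points. A half twist exchanging two adjacent holes replaces $a$ or $v$ and gives another quadruple of the same kind. Half twists generate the braid group, so every arc from $x$ to $y$ appears after finitely many replacements. Finite orbits persist under passage to and from finite-index subgroups. By symmetry it therefore suffices to treat an arc $t$ obtained from $a$ by a half twist exchanging the first two holes.

Let $c$ be the curve around the first two holes and $e$ the curve around the last two. Let $p$ be obtained from $a$ by the half twist of the same sign that exchanges the first hole with the union of the other two. Then $t\in Z(\{u,a,v\})$ and $p\in Z(\{u,a,w\})$. Both cross $a$. The arc $t$ is disjoint from $u$ and $v$, and $p$ is disjoint from $u$, $w$, and $t$.

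Let $g$ fix $u,a,v,w$. By Proposition \ref{span_to_hull} and Lemma \ref{finite}(c), $g(t)$ lies in the bigon between $u$ and $v$, while $g(p)$ lies in $D$ and is disjoint from $e$. The curves $c$ and $e$ fill $D$, and loops at $x$ or at $y$ are not allowed. So the only allowed arcs in $D$ disjoint from both curves are $u$ and $w$. Since $g(p)$ crosses $a$, it must cross $c$.

Only finitely many arcs between $u$ and $v$ are disjoint from $c$, so we may assume that $g(t)$ crosses $c$. Now $a,\,e,\,g(p),\,g(t)$ all cross $c$, and consecutive terms are disjoint. Hence $d_c(a,g(t))\le3C$. The arcs between $u$ and $v$ form finitely many $T_c$-orbits, so only finitely many satisfy this bound.
\end{proof}

\begin{prop}\label{finite_orbits}
If $A\subseteq\comp$ is ample, then its pointwise stabilizer $G_A$ in $\Aut(\comp)$ has finite orbits on $Z(A)$.
\end{prop}

\begin{proof}
Let $X$ be the set of arcs in $Z(A)$ with finite orbit. Any finite subset of $X$ is fixed pointwise by a finite-index subgroup of $G_A$. So Proposition \ref{span_to_hull} and Lemma \ref{finite}(a) give:
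\begin{itemize}
\item[$(**)$] If $B\subseteq X$ is a clique, then every arc of $Z(B)$ disjoint from $B$ is in $X$.
\end{itemize}
This covers the arcs in once-punctured disc faces and the move (M1). Lemma \ref{finite}(b), applied to the two diagonals, covers (M2). By Lemma \ref{generate} it remains to treat (M3) with $B=\{u,a,v\}\subseteq X$.

Lift $Q$ and consider an endpoint of $\ell_x$. Among the lifts of sides of $Q$ with that endpoint, the first one beyond $\ell_x$, if there is one, is called a \emph{neighbor} of $\ell_x$. It is a lift of $u$, $v$, or $\ell_x$, because the ends of $\ell_y$ lie in the other block. Define the neighbors of $\ell_y$ in the same way.

\emph{Case 1: some neighbor is a lift of $u$ or $v$.} By symmetry, say that $b=x_1y_3$ is a neighbor of $\ell_x$ at $x_1$. Cutting off the corner between $b$ and $\ell_x$ gives an allowed arc $b'=y_3x_2$ outside the interior of $Q$. It lies in $Z(B)$ and is disjoint from $B$, so $b'\in X$ by $(**)$. Now $t$ is disjoint from the clique $\{b,b',v\}$ and homotopic to an edge path in it. So $t\in X$ by $(**)$.

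\emph{Case 2: no neighbor is a lift of $u$ or $v$.} There are two possibilities for each of $\ell_x$ and $\ell_y$. Either it has no neighbors, and is a boundary line of the core of a face of $B$; or it is its own neighbor, and is the only side of a crown beyond it. Let $D$ be the union of $Q$ with these crowns, and let $G_0\le G_A$ be the finite-index subgroup fixing $B$ pointwise.

For $g\in G_0$, the arc $g(t)$ lies in $\hull(B)$, crosses $a$, and is disjoint from $u$ and $v$. So it lies in $D$. If there are fewer than two crowns, then $D$ is a polygon or a crown, and we are done. Otherwise $D$ is a bigon with two holes and sides $u,v$.

We find in $S(A)$ a bigon with three holes that contains $t$ and has a quadruple $B^+\supseteq B$ as in Lemma \ref{bigon}. Cut $S(A)$ along the sides of $Q$. If a piece other than $Q$ that is adjacent to $u$ or $v$ is not simply connected, take the band sum of that side with an essential loop in the piece. This adds a third hole outside $D$. If not, then the piece beyond $\ell_x$ or $\ell_y$ has negative Euler characteristic, since otherwise $\chi(Y(A))\ge-2$ and $A$ would not be ample. A pair of pants in that piece splits one hole of $D$ into two.

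For $g\in G_0$, the ordered clique $g(B^+)$ lies in $\hull(A)$. By (H2) there are $g_1,\dots,g_r\in G_0$ such that every $g\in G_0$ has the form $hg_jg'$, where $h\in H(A)$ and $g'$ fixes $B^+$ pointwise. This $h$ fixes $u$, $a$, and $v$, and it fixes their ends, so it fixes every arc in $D$. Hence $g(t)=g_jg'(t)$. By Lemma \ref{bigon} this takes only finitely many values.
\end{proof}

\section{Constructing a homeomorphism}\label{constructing}

We need two rigidity theorems. The first is due to Behrstock, Kleiner, Minsky, and Mosher \cite[Theorem 1.1]{BKMM} and Hamenst\"adt \cite{ham}. For the version with two surfaces see Bowditch \cite{bowditch}.

\begin{fact}\label{QI}
Let $Y,Y'$ be orientable finite-type punctured surfaces of complexity at least $4$. Any quasi-isometry between their pure mapping class groups, with left-invariant word metrics, is at bounded distance from $h\mapsto\phi h\phi^{-1}$ for some homeomorphism $\phi\colon Y\to Y'$.
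\end{fact}

\begin{fact}[\cite{HMV,BDR}]\label{curve_graph}
Every isomorphism between the curve graphs of $\Sigma$ and $\Sigma'$ is induced by a homeomorphism, which is unique up to isotopy.
\end{fact}

Fix an isomorphism $f\colon\comp\to\comp'$. We begin with a single finite-type piece.

\begin{lemma}\label{partial}
Let $A\subseteq\comp$ be ample, and let $A'$ be an ample component of $f(A)$. Then $f(Z^\circ(A))\subseteq Z(A')$, and there is a homeomorphism $\phi$ between the interiors of $Y(A)$ and $Y(A')$ with the following properties. For every interior curve $c$ of $Y(A)$ and every $t\in Z^\circ(A)$:
\begin{enumerate}
\item[(a)] $t$ crosses $c$ if and only if $f(t)$ crosses $\phi(c)$;
\item[(b)] if $t$ crosses $c$, then an interior curve $e$ of $Y(A')$ crosses $\phi(c)$ if and only if $i(e,f(T_c^nt))$ is unbounded in $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H(A)$ and $H'=H(A')$, and let $\Lambda,\Lambda'$ be the central subgroups generated by boundary twists. The quotients $H/\Lambda$ and $H'/\Lambda'$ are the pure mapping class groups of the interiors of $Y(A)$ and $Y(A')$.

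\emph{Step 1: invariant sets.} Proposition \ref{span_to_hull} gives $f(Z(A))\subseteq\hull(f(A))$ and $f^{-1}(Z(A'))\subseteq\hull(A)$. By (H1), the infinite set $f^{-1}(Z^\circ(A'))$ meets $Z^\circ(A)$. No arc of $Z(A')$ crosses an arc of $\hull(f(A))\setminus Z(A')$, and no arc of $Z(A)$ crosses an arc of $\hull(A)\setminus Z(A)$. So (H3) gives $f(Z^\circ(A))\subseteq Z(A')$ and $f^{-1}(Z^\circ(A'))\subseteq Z(A)$.

Put $U=Z(A)\cap f^{-1}(Z(A'))$ and $U'=f(U)$. These sets contain $Z^\circ(A)$ and $Z^\circ(A')$, so by (H1) they are invariant under $H$ and $H'$ respectively.

\emph{Step 2: matching $H$ with $H'$.} For $h\in H$, the arcs of $f(hA)$ outside $Z(A')$ come from the finite set $Z(A)\setminus U$ and are fixed by $H'$. By (H2) we can choose $h'\in H'$ for each $h$ so that the maps $h'^{-1}fh$ have only finitely many restrictions to $A$. These maps then lie in finitely many cosets $m_jG_A$. Similarly, choose $h\in H$ for each $h'\in H'$ so that the inverses of the maps $h'^{-1}fh$ have only finitely many restrictions to $A'$.

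Call all the chosen pairs $(h,h')$ \emph{matched}, and let $M$ be the set of maps $h'^{-1}fh$ for matched pairs. Each of these maps takes $U$ onto $U'$. By Proposition \ref{finite_orbits} for $A$ and $A'$,
\begin{equation}\label{tame}
\{m(t):m\in M\}\ \text{ and }\ \{m^{-1}(t'):m\in M\}\ \text{ are finite for all }t\in U,\ t'\in U'.
\end{equation}
From here on the roles of the two surfaces are symmetric.

\emph{Step 3: boundary twists.} We claim that for $t\in U$ and $z\in\Lambda$, the arcs $f(t)$ and $f(zt)$ are disjoint from the same interior curves. Suppose $f(t)$ is disjoint from $e$. Choose $h_n$ matched with $T_e^n$, and put $m_n=T_e^{-n}fh_n$. Then $h_n^{-1}t=m_n^{-1}f(t)$ takes finitely many values by \eqref{tame}. Since $z$ is central, so does
\[
T_e^{-n}f(zt)=m_n(z\,h_n^{-1}t).
\]
Hence $f(zt)$ is disjoint from $e$. The converse follows by using $z^{-1}$. The claim then also holds with $f$ replaced by any $m\in M$.

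\emph{Step 4: a quasi-isometry.} For $b\in U'$, let $\delta(b)$ be the set of interior curves that are disjoint from $b$ and cross no other such curve. This is a finite multicurve that depends only on the interior curves disjoint from $b$. For $b\in Z^\circ(A')$, view the boundary components of $Y(A')$ as punctures. A regular neighborhood of $b$ and its endpoints is then a pair of pants, and $\delta(b)$ contains those of its boundary curves that are interior. So an interior curve crossing $b$ also crosses $\delta(b)$. By (H3), the multicurves $\delta(b)$ for $b\in A'\cap Z^\circ(A')$ together fill $Y(A')$.

Let $(h_1,h_1')$ and $(h_2,h_2')$ be matched, with corresponding maps $m_1,m_2$. Put $k=h_1^{-1}h_2$ and $k'=h_1'^{-1}h_2'$, so that $k'm_2=m_1k$. Suppose that $k=zk_0$, where $z\in\Lambda$ and $k_0$ lies in a given finite set. For $b\in A'\cap Z^\circ(A')$, Step 3 gives
\[
k'\delta(b)=\delta\bigl(m_1(zk_0\,m_2^{-1}b)\bigr)=\delta\bigl(m_1(k_0\,m_2^{-1}b)\bigr).
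\]
By \eqref{tame} the right side takes finitely many values. A finite filling system of curves has finite stabilizer, so $k'$ lies in a finite subset of $H'/\Lambda'$. The symmetric statement also holds, and every element of either group is matched with something. Matching therefore defines a quasi-isometry $H/\Lambda\to H'/\Lambda'$. Let $\phi$ be given by Fact \ref{QI}.

\emph{Step 5: conclusion.} Let $\epsilon=\pm1$ record whether $\phi$ preserves orientation. An element matched with $T_c^n$ has the form $T_{\phi(c)}^{\epsilon n}z_nk_n$, where $z_n\in\Lambda'$ and $k_n$ lies in a finite set. So for $t\in U$ we have $f(T_c^nt)=T_{\phi(c)}^{\epsilon n}z_nt_n$, where by \eqref{tame} the arcs $t_n$ take finitely many values. If $t$ is disjoint from $c$, then for an interior curve $e$ crossing $\phi(c)$ the numbers
\[
i\bigl(T_{\phi(c)}^{\epsilon n}e,\,f(t)\bigr)=i(e,t_n)
\]
are bounded, so $f(t)$ is disjoint from $\phi(c)$. The converse is symmetric, which proves (a). If $t$ crosses $c$, then by (a) every $t_n$ crosses $\phi(c)$. Now (b) follows from $i(e,f(T_c^nt))=i(T_{\phi(c)}^{-\epsilon n}e,t_n)$.
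\end{proof}

We now combine these partial maps.

\begin{lemma}\label{global}
There is a homeomorphism $\phi\colon\Sigma\to\Sigma'$ such that, for every $t\in\comp$, the arcs $f(t)$ and $\phi(t)$ cross the same curves.
\end{lemma}

\begin{proof}
Fix compact exhaustions of $\Sigma$ and $\Sigma'$, and start with any clique $A_0\subseteq\comp$. Given $A_{k-1}$, use Lemma \ref{extend} to enlarge $f(A_{k-1})$ to an ample clique $B_k'$ whose surface contains the $k$th compact set of $\Sigma'$. Then enlarge $f^{-1}(B_k')$ to an ample clique $A_k$ whose surface contains the $k$th compact set of $\Sigma$. Let $A_k'$ be the component of $f(A_k)$ containing $B_k'$. The surfaces $Y_k=Y(A_k)$ and $Y_k'=Y(A_k')$ exhaust $\Sigma$ and $\Sigma'$. Let $\phi_k$ be given by Lemma \ref{partial}.

Let $c$ be an interior curve of $Y_k$, let $t\in Z^\circ(A_k)$ cross it, and let $l>k$. The arcs $f(T_c^nt)$ lie in $Z(A_k')$, so they cross $\partial Y_k'$ a bounded number of times. By Lemma \ref{partial}(b), $\phi_l(c)$ does not cross $\partial Y_k'$, and it crosses the same interior curves of $Y_k'$ as $\phi_k(c)$ does. Hence $\phi_l(c)=\phi_k(c)$. The maps $\phi_k$ therefore define an isomorphism of curve graphs, which by Fact \ref{curve_graph} is induced by a homeomorphism $\phi$. By Lemma \ref{partial}(a), the conclusion holds for every arc in $A_0$.

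It remains to remove the dependence on $A_0$. Fix $a\in A_0$. Every allowed arc whose germs are among those of $a$ lies in $Z^\circ(A_k)$ for large $k$. By Lemma \ref{extend}, any curve $c$ is crossed by such an arc $t$. The curves crossing $\phi(c)$ are exactly those that have unbounded intersection with $f(T_c^nt)$. So $\phi$ is determined by $a$ alone. Taking $A_0$ to be an edge shows that adjacent arcs determine the same $\phi$, and $\comp$ is connected.
\end{proof}

Call two distinct arcs \emph{twins} if they cross the same curves. A \emph{lasso} around a puncture $q$ is an arc that cuts off a monogon containing only $q$. An arc $b$ from a germ $x$ to a puncture $q\ne x$ determines a set of twins. It consists of $b$, the lasso from $x$ along $b$ around $q$, and, if $x$ is a puncture, the lasso from $q$ along $b$ around $x$.

There are no other twins. To see this, apply Lemma \ref{finite}(c) with all arcs allowed. If each of two twins lay in a pair-of-pants core of a face of the other, those two pairs of pants would make up all of $\Sigma$. So one twin lies in the surface $S(\{t\})$ of the other twin $t$. That surface contains an arc other than $t$ only when it is a once-punctured monogon or a twice-punctured disc.

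\begin{proof}[Proof of Theorem \ref{main_comp}]
Take $\phi$ from Lemma \ref{global} and put $g=\phi^{-1}f$. This is an isomorphism between components of two of our graphs on $\Sigma$, and both $g$ and $g^{-1}$ send each arc to itself or to a twin.

Suppose that $t$ is a lasso around $q$ and $g(t)\ne t$. Then $g(t)$ ends at $q$. Band sums give infinitely many arcs disjoint from $g(t)$ with the same germs as $g(t)$. Choose one, $r$, that is neither $t$ nor a twin of $t$. The arc $g^{-1}(r)$ is $r$ or a twin of $r$, so it either ends at $q$ or is a lasso around $q$. It is also disjoint from $t$, so it is $t$ or the arc inside $t$. This makes $r$ equal to $t$ or a twin of $t$, a contradiction.

Thus $g$ fixes every lasso, and by symmetry so does $g^{-1}$. Each set of twins contains only one arc that is not a lasso, so $g$ is the identity. Hence $\phi$ induces $f$.

For uniqueness, suppose a homeomorphism $\psi$ fixes every arc of $\comp$. Given a curve $c$, choose $t\in\comp$ crossing it. The curves crossing $c$ are those having unbounded intersection with the arcs $T_c^nt\in\comp$. So $\psi(c)=c$ for all $c$, and $\psi$ is isotopic to the identity by Fact \ref{curve_graph}.

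Finally, every allowed pair is joined by an arc that crosses a given arc of $\comp$ finitely often, and hence by an arc of $\comp$. The same holds for $\comp'$. So $\phi$ matches the allowed pairs of the two graphs. These determine $P$ and $\blocks$: by \eqref{exchange} every end in $P$ occurs in an allowed pair, and the remaining pairs in $P$ are those inside a block.
\end{proof}

\section{The full arc graph}\label{full}

To pass from components to the whole graph, we determine when it is connected.

\begin{lemma}\label{connected}
The graph $\arcg(\Sigma,P,\blocks)$ is disconnected if and only if some end $e$ that is not a puncture belongs to every allowed pair.
\end{lemma}

\begin{proof}
Suppose there is no such end. A \emph{selection} is a choice of one germ over each end in $P$. The allowed arcs whose germs belong to a given selection have finite pairwise intersection numbers. By Corollary \ref{same_component} they lie in one component, and every component arises in this way. This component is determined by the selected germs over any one allowed pair.

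Changing the selection at a single end $e$ does not change the component: either $e$ is a puncture and there is nothing to change, or some allowed pair avoids $e$. After at most two such changes, any two selections agree over a given allowed pair. So the graph is connected.

Conversely, suppose $e$ is such an end. Choose distinct, disjoint curves $c_1,c_2,\dots$ bounding a nested basis of neighborhoods of $e$. Every allowed arc crosses all but finitely many of them. The homeomorphism $h=\prod_nT_{c_n}^n$ fixes every end. If an allowed arc $a$ were joined to $h(a)$ by a path of length $k$, then for large $n$ every arc on the path would cross $c_n$. Fact \ref{twisting} would then give $n-C\le d_{c_n}(a,h(a))\le kC$ for all large $n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Injectivity, and the implication from (b) to (a), follow from Theorem \ref{main_comp}. Lemma \ref{connected} shows that (b) and (c) are equivalent. If the graph is disconnected, apply a Dehn twist to one component and the identity to all the others. By Corollary \ref{same_component} this is an automorphism. By the uniqueness in Theorem \ref{main_comp}, no mapping class induces it. So (a) implies (b).
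\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Part (i) is Theorem \ref{main} with no blocks. For (ii), the blocks are the puncture at infinity and the Cantor set. For (iii), $P$ is the set of maximal ends and the blocks are the sets of the grand splitting \cite{BV}. For (iv), the omnipresent arcs on a stable surface are the arcs joining two distinct finite-orbit ends \cite{FGM}, so $P$ is the set of these ends and the blocks are singletons. In (ii)--(iv), every homeomorphism preserves $P$ and permutes the blocks. Condition (c) holds in (ii) and (iv), and in (iii) it fails exactly in the stated case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} J.~Aramayona, A.~Fossas, and H.~Parlier, \emph{Arc and curve graphs for infinite-type surfaces}, Proc. Amer. Math. Soc. 145 (2017), 4995--5006.

\bibitem{flip} A.~Bar-Natan, A.~Goel, B.~Halstead, P.~Hamrick, S.~Shenoy, and R.~Verma, \emph{Big flip graphs and their automorphism groups}, arXiv:2201.11272.

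\bibitem{BV} A.~Bar-Natan and Y.~Verberne, \emph{The grand arc graph}, arXiv:2110.14761.

\bibitem{bavard} J.~Bavard, \emph{Hyperbolicit\'e du graphe des rayons et quasi-morphismes sur un gros groupe modulaire}, Geom. Topol. 20 (2016), 491--535.

\bibitem{BDR} J.~Bavard, S.~Dowdall, and K.~Rafi, \emph{Isomorphisms between big mapping class groups}, Int. Math. Res. Not. (2020), 3084--3099.

\bibitem{BKMM} J.~Behrstock, B.~Kleiner, Y.~Minsky, and L.~Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. 16 (2012), 781--888.

\bibitem{bowditch} B.~H.~Bowditch, \emph{Large-scale rigidity properties of the mapping class groups}, Pacific J. Math. 293 (2018), 1--73.

\bibitem{calegari} D.~Calegari, \emph{Big mapping class groups and dynamics}, blog post, Geometry and the Imagination, 2009.

\bibitem{disarlo} V.~Disarlo, \emph{Combinatorial rigidity of arc complexes}, arXiv:1505.08080.

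\bibitem{FGM} F.~Fanoni, T.~Ghaswala, and A.~McLeay, \emph{Homeomorphic subsurfaces and the omnipresent arcs}, arXiv:2003.04750.

\bibitem{ham} U.~Hamenst\"adt, \emph{Geometry of the mapping class groups III: Quasi-isometric rigidity}, arXiv:math/0512429.

\bibitem{hatcher} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

\bibitem{HMV} J.~Hern\'andez Hern\'andez, I.~Morales, and F.~Valdez, \emph{Isomorphisms between curve graphs of infinite-type surfaces are geometric}, Rocky Mountain J. Math. 48 (2018), 1887--1904.

\bibitem{irmak} E.~Irmak and J.~D.~McCarthy, \emph{Injective simplicial maps of the arc complex}, Turkish J. Math. 34 (2010), 339--354.

\bibitem{ivanov} N.~V.~Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Int. Math. Res. Not. (1997), 651--666.

\bibitem{kork} M.~Korkmaz, \emph{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. 95 (1999), 85--111.

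\bibitem{luo} F.~Luo, \emph{Automorphisms of the complex of curves}, Topology 39 (2000), 283--298.

\bibitem{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem{RS} K.~Rafi and S.~Schleimer, \emph{Curve complexes are rigid}, Duke Math. J. 158 (2011), 225--246.

\bibitem{SC} A.~Schaffer-Cohen, \emph{Automorphisms of the loop and arc graph of an infinite-type surface}, Proc. Amer. Math. Soc. Ser. B 9 (2022), 230--240.

\end{thebibliography}

\end{document}
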